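# Local majorants and densely checked decrease conditions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Della Rossa, Goebel, Tanwani and Zaccarian proved that, for an inner semicontinuous differential inclusion on an arbitrary constraint set, the decrease of a piecewise smooth Lyapunov function may be tested on a dense subset only. We give a shorter proof. Near each point, the function is bounded above by a maximum of its pieces, and continuity carries this inequality from the dense subset to the constraint set. We also make explicit a convention on the domains of the pieces, which the original proof uses tacitly and without which the statement is false.

## 1 Introduction

This note concerns the constrained differential inclusion

$$\dot x\in F(x),\qquad x\in\mathcal C, \tag{1}$$

where $\mathcal C\subset\mathbb R^n$ is arbitrary and $F:\mathcal C\rightrightarrows\mathbb R^n$ is set-valued. Such inclusions govern the flows of hybrid systems [5], whose most convenient Lyapunov functions are often patched together from smooth pieces.

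The difficulty with these functions lies where the pieces meet. One can impose a condition there through the Clarke gradient [6] or a set-valued Lie derivative [7, 3]. For a continuous vector field on an open set, testing the ordinary gradient almost everywhere is enough [8]. Building on [2], Della Rossa, Goebel, Tanwani and Zaccarian [1, Theorem 1] showed that a dense subset of $\mathcal C$ is enough, provided that $F$ is inner semicontinuous and the function has finitely many pieces locally.

Their proof computes the derivative along a solution exactly, by finding a piece that follows the solution. This takes a doubly indexed sequence, two rounds of subsequence extraction and a diagonal argument. The theorem, however, asks only for an upper bound. We obtain it from the maximum of the nearby pieces, so that no piece has to be selected and no solution has to be approximated.

Section 2 fixes the terminology and gives a counterexample. The theorem is stated and proved in Section 3. Section 4 compares the proof with earlier arguments and weakens the hypotheses.

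**Notation:** The distance from $x$ to a closed set $\mathcal A$ is $|x|_{\mathcal A}$, the closure of $X$ is $\overline X$, and $\operatorname{meas}$ is Lebesgue measure. The class $\mathcal{PD}$ consists of the continuous functions that vanish at $0$ and are positive elsewhere. The class $\mathcal K_\infty$ consists of the increasing homeomorphisms of $[0,\infty)$.

## 2 Stability and dense conditions

### 2.1 Background

We use the notions of [1]. The map $F$ is *inner semicontinuous* if, whenever $y_k\to x$ within $\mathcal C$ and $f\in F(x)$, there are $f_k\in F(y_k)$ with $f_k\to f$.

A *solution* of (1) is a locally absolutely continuous $\phi:[0,T_\phi)\to\mathbb R^n$, with $0<T_\phi\le\infty$, such that $\phi(t)\in\mathcal C$ for $0<t<T_\phi$ and $\dot\phi(t)\in F(\phi(t))$ for almost every $t$. The initial point need not belong to $\mathcal C$.

**Definition 1.** A closed set $\mathcal A$ is

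- *uniformly globally stable* (UGS) if, for some $\alpha\in\mathcal K_\infty$, all solutions satisfy $|\phi(t)|_{\mathcal A}\le\alpha(|\phi(0)|_{\mathcal A})$ on $[0,T_\phi)$;
- *uniformly globally asymptotically stable* (UGAS) if it is UGS and, given $\varepsilon,r>0$, there is $T>0$ such that all solutions with $|\phi(0)|_{\mathcal A}\le r$ satisfy $|\phi(t)|_{\mathcal A}\le\varepsilon$ for $T\le t<T_\phi$. $\triangle$

### 2.2 Counterexample: open dense sets

By [1, Example 1], dense testing fails for general Lipschitz functions. The following variant shows that it fails even when the function is smooth on an open dense set.

**Example 1.** Let $\mathcal O\subset\mathbb R$ be an open set that contains the rationals and has measure at most $1/4$. Take $\mathcal C=[1,\infty)$, $\mathcal A=\{0\}$, $F\equiv\{1\}$ and

$$V(x):=x-2\operatorname{meas}\big(\mathcal O\cap(-\infty,x]\big).$$

Then $V$ is $1$-Lipschitz and $x/2\le V(x)\le x$ on $\mathcal C$. On $\mathcal O$ it is smooth, with derivative $-1$. With $\rho(s):=\min\{|s|,1\}$, we therefore have

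$$\langle\nabla V(y),f\rangle=-\rho(|y|_{\mathcal A})\qquad\forall y\in\mathcal O\cap\mathcal C,\ \forall f\in F(y).$$

Yet the solution $\phi(t)=1+t$ is unbounded, so $\mathcal A$ is not UGS. $\triangle$

## 3 Main result

We restate [1, Definition 4], writing $\mathcal S_i$ for the set of test points at which the $i$-th piece is used.

**Definition 2.** Let $\mathcal A$ be closed, and let $V$ be a real function on an open set containing $\overline{\mathcal C}$. We write $V\in\mathcal L_F(\mathcal A,\mathcal C)$ if there are $\alpha_1,\alpha_2\in\mathcal K_\infty$ and $\rho\in\mathcal{PD}$ such that

$$\alpha_1(|x|_{\mathcal A})\le V(x)\le\alpha_2(|x|_{\mathcal A})\qquad\forall x\in\mathcal C, \tag{2}$$

and each $x\in\mathcal C$ has an open neighborhood $\mathcal U$ with the following properties, all data depending on $x$.

(a) $V$ is Lipschitz on $\mathcal C\cap\mathcal U$.

(b) $\nabla V$ exists on a dense subset $\mathcal S$ of $\mathcal C\cap\mathcal U$.

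(c) $\mathcal S$ is a finite union of sets $\mathcal S_i$. For each $i$ there are an open set $\mathcal U_i\supset\mathcal S_i$ and a *piece* $V_i\in C^1(\mathcal U_i,\mathbb R)$ such that every $y\in\mathcal S_i$ satisfies $\nabla V_i(y)=\nabla V(y)$ and

$$V_i(y)=V(y),\qquad \langle\nabla V_i(y),f\rangle\le-\rho(|y|_{\mathcal A})\quad\forall f\in F(y). \tag{3}$$

It is understood that a piece used arbitrarily close to $x$ is defined at $x$: if $x\in\overline{\mathcal S_i}$, then $x\in\mathcal U_i$.

The class $\mathcal L_F^\circ(\mathcal A,\mathcal C)$ is defined in the same way with $\rho\equiv0$. $\triangle$

**Remark 1 (Domains of the pieces).** The convention on $\mathcal U_i$ is not written in [1, Definition 4]. The proof in [1] relies on it, because it evaluates $V_i(x)$ and $\nabla V_i(x)$ for just such a piece. No proof can dispense with it: otherwise Example 1, with $\mathcal S=\mathcal O\cap\mathcal C$ and the single piece $V|_{\mathcal O}$, would refute the theorem.

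The convention holds in the applications of the theorem in [1]. There, the pieces are either defined everywhere or used on closed regions $\mathcal X_i$ with $\mathcal X_i\cap\mathcal C\subset\mathcal U_i$. $\triangle$

The following is [1, Theorem 1], with the assumption that $F$ is locally bounded omitted.

**Theorem 1.** *Let $F:\mathcal C\rightrightarrows\mathbb R^n$ be inner semicontinuous. If $V\in\mathcal L_F(\mathcal A,\mathcal C)$, then every solution $\phi$ of (1) satisfies*

$$\frac{d}{dt}V(\phi(t))\le-\rho(|\phi(t)|_{\mathcal A})\qquad\text{for almost every }t\in[0,T_\phi), \tag{4}$$

*and $\mathcal A$ is UGAS. If $V\in\mathcal L_F^\circ(\mathcal A,\mathcal C)$, then (4) holds with $\rho\equiv0$, and $\mathcal A$ is UGS.*

**Proof.** *Step 1: A local majorant.* Fix $x\in\mathcal C$ and let $J:=\{i\mid x\in\overline{\mathcal S_i}\}$. Since there are finitely many pieces, $J$ is nonempty and every point of $\mathcal S$ near $x$ lies in some $\mathcal S_i$ with $i\in J$. Thus

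$$V(y)\le\max_{i\in J}V_i(y) \tag{5}$$

for all $y\in\mathcal S$ near $x$. By density and the continuity of both sides, (5) holds for all $y\in\mathcal C$ near $x$.

Given $i\in J$ and $f\in F(x)$, take $y_k\in\mathcal S_i$ with $y_k\to x$, and $f_k\in F(y_k)$ with $f_k\to f$. In the limit, (3) gives

$$V_i(x)=V(x),\qquad\langle\nabla V_i(x),f\rangle\le-\rho(|x|_{\mathcal A}). \tag{6}$$

*Step 2: Decrease.* By (a), $V\circ\phi$ is locally absolutely continuous on $(0,T_\phi)$. So at almost every $t>0$, both $\phi$ and $V\circ\phi$ are differentiable and $f:=\dot\phi(t)\in F(x)$, where $x:=\phi(t)$. By (5) and (6), and because $J$ is finite, as $h\searrow0$ we have

$$V(\phi(t+h))\le\max_{i\in J}V_i\big(x+hf+o(h)\big)\le V(x)-h\,\rho(|x|_{\mathcal A})+o(h).$$

This proves (4), for both classes.

*Step 3: Stability.* What remains is the usual Lyapunov argument, which [1] leaves to the reader. Integrating (4) and using (2) gives

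$$\alpha_1(|\phi(t)|_{\mathcal A})+\int_s^t\rho(|\phi(\tau)|_{\mathcal A})\,d\tau\le\alpha_2(|\phi(s)|_{\mathcal A}) \tag{7}$$

for $0<s\le t<T_\phi$, and by continuity also for $s=0$. Hence $|\phi(t)|_{\mathcal A}\le\alpha(|\phi(s)|_{\mathcal A})$ with $\alpha:=\alpha_1^{-1}\circ\alpha_2$, which proves UGS.

Now let $\rho\in\mathcal{PD}$ and $\varepsilon,r>0$. Choose $m>0$ with $\rho\ge m$ on the compact, possibly empty, interval $[\alpha^{-1}(\varepsilon),\alpha(r)]$. If $|\phi(0)|_{\mathcal A}\le r$ and $|\phi(t)|_{\mathcal A}>\varepsilon$, then $|\phi(s)|_{\mathcal A}$ lies in that interval for all $s\in[0,t]$, so (7) gives $mt\le\alpha_2(r)$. Thus $T:=1+\alpha_2(r)/m$ proves UGAS. $\square$

## 4 Comparisons with other arguments and hypotheses

### 4.1 Majorants vs exact chain rules

To reach (4), the proof in [1] does the following.

1. It takes times $t_k\searrow t$ and approximates each $\phi(t_k)$ by a sequence $x_{k,l}\in\mathcal S$.
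2. It extracts subsequences in $l$, and then in $k$, to isolate one piece $V_i$.
3. It takes two successive limits to match $V$ with $V_i$ at $\phi(t_k)$ and at $\phi(t)$, and then equates their derivatives along $\phi$.
4. It forms a diagonal sequence $x_{k,l_k}$ to carry the decrease inequality to $\phi(t)$.

These constructions serve to find one piece that both follows the solution and has been tested nearby. Inequality (5) removes the first requirement, and the definition of $J$ secures the second. What we give up is an exact formula for the derivative, which is not part of the theorem.

Exact chain rules for piecewise smooth functions are also proved in [3, 4, 10, 11]. They assume the piecewise structure on an open set. They do not apply as stated here, since $V$ may be discontinuous on every neighborhood of $\mathcal C$ [1, Example 3]. To adapt the argument of [10, 11], one would still have to extend (3) beyond $\mathcal S$. One would then partition the time axis according to the pieces and apply Stampacchia's lemma, by which a derivative vanishes almost everywhere on a level set. Step 2 needs neither the partition nor that lemma.

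The individual ingredients of our proof are known:

- The set $J$ plays the role of Scholtes' essentially active indices [9, Chapter 4]. See also [3, Lemma 1] and the closure-active pieces of [11].
- The limit (6) is the one used in [1], which credits the idea for continuous vector fields to Teel and Praly; see [8].
- Bounding a derivative by a function that touches from above is familiar from viscosity solutions [12].
- The expansion of a finite maximum in Step 2 is the elementary case of Danskin's formula [13].

The simplification comes from applying density to the inequality (5) before any solution is considered.

### 4.2 Continuous vs Lipschitz functions

The proof never uses $\nabla V$, and it uses the Lipschitz constant only to make $V\circ\phi$ absolutely continuous. That use can be avoided too. The next result is not needed for Theorem 1.

**Proposition 1.** *Theorem 1 remains true if (a) is weakened to continuity of $V$ on $\mathcal C\cap\mathcal U$, and the requirements on $\nabla V$ in (b) and (c) are dropped.*

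**Proof.** It suffices to show that $g:=V\circ\phi$ is absolutely continuous near each $t_0\in(0,T_\phi)$. Take $J$ as in Step 1 for $x=\phi(t_0)$. The continuous function $\min_{i\in J}|V-V_i|$ vanishes on $\mathcal S$ near $x$, hence on $\mathcal C$ near $x$.

On a small compact interval around $t_0$, therefore, $g$ agrees at each time with one of the absolutely continuous functions $g_i:=V_i\circ\phi$, $i\in J$. For any subinterval $[s,t]$, the interval $g([s,t])$ is covered by the intervals $g_i([s,t])$. Comparing lengths gives

$$|g(t)-g(s)|\le\sum_{i\in J}\int_s^t|\dot g_i(\tau)|\,d\tau,$$

so $g$ is absolutely continuous there. $\square$

**Example 2.** Let $\mathcal C$ be the union of the arcs $(s,0)$ and $(s,s^2)$, $0\le s\le1$. Take $F(x)=\{(-x_1,-2x_2)\}$ and $\mathcal A=\{0\}$. Set $V=x_1$ on the first arc, $V=2x_1$ on the second, and $V=0$ elsewhere. Then $|x|/2\le V(x)\le2|x|$ on $\mathcal C$, and Proposition 1 applies with the arcs as $\mathcal S_1,\mathcal S_2$ and $\rho(s)=|s|/2$. Condition (a) fails at the origin, because $V(s,s^2)-V(s,0)=s$. $\triangle$

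## 5 Conclusions

We derived the dense decrease criterion of [1] from one local inequality: the Lyapunov function is bounded above by the maximum of the pieces tested near a point, with equality at that point. A first-order expansion of this maximum gives the decrease along solutions. The criterion needs the pieces to be defined at the point in question, but it needs neither local boundedness of the dynamics nor Lipschitz continuity of the function.
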